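\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wei}{\mathbf{w}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{Approximation schemes and subexponential algorithms for Maximum Weight Independent Set from separators in bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-polynomial time approximation schemes (QPTASes) for \textsc{Maximum Weight Independent Set} are known in two incomparable settings. One is the graphs with no long induced claw, which include all line graphs. The other is the hereditary classes whose $m$-edge graphs have balanced separators of size $\Oh(m^b)$ for some $b<1$, which include all classes excluding an induced minor.

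We prove that it suffices to assume such separators for the \emph{bipartite} graphs of a hereditary class. Every such class admits a QPTAS and an exact algorithm running in time $2^{\Oh(n^{1-\delta})}$ for some $\delta>0$. For the problem of finding an independent set of prescribed weight, the same condition gives a dichotomy over all hereditary classes: under a non-uniform hypothesis on \textsc{3-SAT}, it is necessary as well as sufficient for a strongly subexponential algorithm.

The main tool is a version of the Three-in-a-Tree Theorem in which only small induced trees are forbidden.
\end{abstract}

\section{Introduction}

An instance of \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) is a graph $G$ with weights $\wei\colon V(G)\to\mathbb{N}$, and the task is to find a heaviest set of pairwise nonadjacent vertices. Even an $n^{1-\eps}$-approximation is NP-hard to compute~\cite{Zuckerman}. A central question is therefore which \emph{hereditary} classes, that is, classes closed under vertex deletion, make the problem easier.

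The basic hard instances are subdivisions of subcubic graphs~\cite{Poljak}. They show that \textsc{MWIS} is APX-hard in $H$-free graphs unless all components of $H$ are paths or subdivided claws. For every remaining $H$, Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} gave a QPTAS and a subexponential-time algorithm. They decompose the graph in the manner of a line graph, using the Three-in-a-Tree Theorem~\cite{CS}, and combine the solutions for the pieces by matching.

A second line of work uses separators. A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $0.9n$ vertices; for hereditary classes the constant is immaterial. A class has \emph{strongly edge-sublinear separators} if, for some $b<1$, its graphs with $m\geq1$ edges have balanced separators of size $\Oh(m^b)$. Classes excluding an induced minor have this property~\cite{KL}, and Bonnet and Chang~\cite{BC} recently gave a QPTAS for every hereditary class that has it.

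Neither result contains the other. Line graphs of cubic expanders have no small separators. Conversely, a class with small separators may contain a subdivision of every graph.

\paragraph{Our results.}
Call a hereditary class \emph{bipartite-separable} if its bipartite members have strongly edge-sublinear separators. No assumption is made on separators of its other members.

\begin{theorem}\label{thm:qptas}
On every bipartite-separable class, a $(1-\eps)$-approximation to \textsc{MWIS} can be computed in time exponential in a polynomial of $\log n$ and $\eps^{-1}$.
\end{theorem}

\begin{theorem}\label{thm:subexp}
For every bipartite-separable class there is $\delta>0$ such that \textsc{MWIS} can be solved on this class in time $2^{\Oh(n^{1-\delta})}$.
\end{theorem}

Both algorithms are deterministic. We omit factors polynomial in the input size.

The hypothesis has an equivalent form in terms of the basic hard instances. Call a graph \emph{$(k,\ell)$-universal} if, for every subcubic graph $F$ with at most $k$ vertices, it contains an induced subdivision of $F$ with at most $k\ell$ vertices. Lemmas~\ref{lem:notuniversal} and~\ref{lem:universal} show that a hereditary class fails to be bipartite-separable exactly when, for every $\gamma>0$, it contains $(k,k^\gamma)$-universal graphs for infinitely many $k$. So a hereditary class can lack a QPTAS, or a strongly subexponential algorithm, only if it contains subdivisions of all subcubic graphs, of almost linear size at infinitely many scales.

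In particular, Theorem~\ref{thm:qptas} contains the approximation schemes of both~\cite{CPPT} and~\cite{BC}. The special case of Theorems~\ref{thm:qptas} and~\ref{thm:subexp} in which all subdivisions of one subcubic forest are excluded is Conjecture~1.3 of~\cite{CPPT}.

We do not obtain a dichotomy for \textsc{MWIS} itself. The class of all bipartite graphs is not bipartite-separable, and it is tractable through flows. We do obtain one for \textsc{Exact Weighted Independent Set} (\textsc{EWIS})~\cite{MM}, which asks whether some independent set has a given weight. Write $W=1+\wei(V(G))$. We use the following non-uniform hypothesis.
\begin{quote}
(H) There is no $\delta>0$ such that, for infinitely many $N$, satisfiability of $3$-CNF formulas with $N$ clauses is decided by circuits of size $2^{N^{1-\delta}}$.
\end{quote}

\begin{theorem}\label{thm:dichotomy}
Let $\Cc$ be a hereditary class. If $\Cc$ is bipartite-separable, then \textsc{EWIS} on $\Cc$ has a randomized algorithm with running time $2^{\Oh(n^{1-\delta})}W^{\Oh(1)}$ for some $\delta>0$. Otherwise it has no such algorithm, unless (H) fails.
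\end{theorem}

All three theorems come from one structural statement, Theorem~\ref{thm:structure}. It says that for $\ell=\Oh(\eps^{-2}\log^3 n)$ and every $k$, a graph is either $(k,\ell)$-universal or decomposes like a line graph with small pieces. In the second case one first deletes $(k\ell)^{\Oh(1)}$ neighborhoods and a random $\eps$-fraction of the vertices.

The difficulty is that $\ell$ must be small. The Three-in-a-Tree Theorem returns either a decomposition or an induced tree through three terminals. The tree could serve as a branch vertex of a subdivision, but it may be huge, and bipartite-separable classes do contain such trees. We therefore need a decomposition under the assumption that no \emph{small} tree exists.

Under this assumption every small subgraph has a decomposition of its own. Some triangles have three short, pairwise nonadjacent paths to the terminals. We show that all local decompositions agree on which of these triangles lie at the same node. A minimum-cost flow argument then shows that the length of the three paths changes only additively from one node to a nearby one. This lets us cut the graph at a random length threshold and assemble what remains into one global decomposition.

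\paragraph{Related work.}
For graphs with no long induced claw, the results of~\cite{CPPT} were simplified in~\cite{Majewski} and improved to an exact quasi-polynomial algorithm in~\cite{Gartland}. Such an improvement is unlikely in our setting, which includes planar graphs. Dyer, Greenhill, and M\"uller~\cite{DGM} earlier restricted only the bipartite induced subgraphs, bounding their pathwidth in order to sample independent sets.

The treatment of heavy vertices and the reduction to matching are taken from~\cite{CPPT}. Building an induced structure from random paths of low congestion follows~\cite{KL,BC}, and a minimax argument producing such paths also appears in~\cite{HZ}.

\paragraph{Organization.}
Section~\ref{sec:prelims} collects known tools. Section~\ref{sec:tree} proves the size-bounded Three-in-a-Tree Theorem, and Section~\ref{sec:structure} derives the structure theorem. The algorithms are in Section~\ref{sec:algo} and the lower bound is in Section~\ref{sec:lower}.

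\section{Preliminaries}\label{sec:prelims}

We write $N[X]$ for the closed neighborhood of a vertex set $X$, and we identify induced subgraphs with their vertex sets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Logarithms are binary. Parameters depending on $\log n$ are used only for $n\geq2$.

\subsection{Clusters of small radius}

The following is the standard region-growing argument; see for instance~\cite{LR}.

\begin{lemma}\label{lem:ldd}
Let $G$ have at most $n$ vertices and let $\eps\in(0,1/2]$. In time polynomial in $n/\eps$ one can compute a distribution of sets $X\subseteq V(G)$ such that each vertex is in $X$ with probability at most $\eps$, and all components of $G-X$ have radius $\Oh(\eps^{-1}\log n)$.
\end{lemma}
\begin{proof}
Put $\alpha=\eps/3$ and run $\lceil\alpha^{-1}\log n\rceil$ rounds, each starting from $G$. A vertex deleted in $j$ earlier rounds has mass $2^j$. In a round, grow a ball in the remaining graph until the next layer has at most $\alpha$ times the mass of the ball. Delete that layer, set the ball aside, and repeat.

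Each round multiplies the total mass by at most $1+\alpha$, so the total never exceeds $n^3$. Hence all radii are at most $\log_{1+\alpha}n^3$, and each vertex is deleted at most $3\log n$ times. Let $X$ be the set deleted in a uniformly random round.
\end{proof}

\subsection{Extended strip decompositions}

An \emph{extended strip decomposition} $(H,\eta)$ of $G$ consists of a simple graph $H$, whose vertices we call \emph{nodes}, and a partition of $V(G)$ into possibly empty sets $\eta(u)$, $\eta(e)$, $\eta(T)$, indexed by the nodes, edges, and triangles of $H$. For an edge $e=uw$, the \emph{strip} $\eta(e)$ has two specified subsets $\eta(e,u)$ and $\eta(e,w)$. Put $\Pi(u)=\bigcup_{e\ni u}\eta(e,u)$.

For distinct edges $e,e'$ at a node $u$, all edges between $\eta(e,u)$ and $\eta(e',u)$ must be present. The only other edges allowed between different parts are:
\begin{itemize}
\item edges between $\eta(u)$ and $\Pi(u)$; and
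\item edges between $\eta(T)$ and $\eta(e,u)\cap\eta(e,w)$, where $e=uw$ is a side of $T$.
\end{itemize}
Restricting all sets to an induced subgraph gives a decomposition of that subgraph. A vertex $z$ is \emph{peripheral} if $\Pi(w_z)=\{z\}$ for some node $w_z$ of degree one.

\begin{theorem}[Chudnovsky and Seymour~\cite{CS}]\label{thm:3tree}
Let $G$ be connected and let $Z\subseteq V(G)$ with $|Z|\geq2$. If no induced tree contains three vertices of $Z$, then $G$ has an extended strip decomposition in which all vertices of $Z$ are peripheral. It can be found in polynomial time.
\end{theorem}

The \emph{atoms} of $(H,\eta)$ are the sets $\eta(u)$ and $\eta(T)$ and, for every edge $e=uw$ in either orientation, the sets
\[
\eta(e)\setminus(\eta(e,u)\cup\eta(e,w)),\quad
(\eta(u)\cup\eta(e))\setminus\eta(e,w),\quad
A_e=\eta(u)\cup\eta(w)\cup\eta(e)\cup\bigcup_{T\ni e}\eta(T).
\]
Every atom is contained in some $A_e$ or equals $\eta(u)$ for an isolated node $u$. All neighbors of $A_{uw}$ lie in $\Pi(u)\cup\Pi(w)$.

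\begin{lemma}[{\cite[Sections 3.1 and 3.3]{CPPT}}]\label{lem:matching}
From $(H,\eta)$ one can construct in polynomial time a graph $H'$, and from each matching $M$ of $H'$ a family $\Aa(M)$ of pairwise anticomplete atoms, with the following properties. Every independent set of $G$ is contained in $\bigcup\Aa(M)$ for some $M$. For every real function $f$ on atoms,
\[
\sum_{A\in\Aa(M)}f(A)=f_0+\sum_{e\in M}f_e,
\]
where $f_0$ and the $f_e$ are explicit sums and differences of values of $f$ that do not depend on $M$.
\end{lemma}

Thus, given an independent set in every atom, one maximum-weight matching computation finds their best union over a family $\Aa(M)$.

\section{Three-in-a-tree for small trees}\label{sec:tree}

This section proves the main technical lemma.

\begin{lemma}\label{lem:main}
For positive integers $n,s_0$ and $\eps\in(0,1/2]$ there is $\ell_0=\Oh(s_0+\eps^{-2}\log n)$ with the following property. Let $G$ be a graph with at most $n$ vertices, in which some vertices of degree one are designated as \emph{terminals}. Suppose that no induced tree with at most $\ell_0$ vertices contains three terminals.

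Then in time $n^{\Oh(\ell_0)}$ one can compute a distribution of pairs $(X,(H,\eta))$, where $(H,\eta)$ is an extended strip decomposition of $G-X$ with $\Oh(n)$ nodes, such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:light} Each vertex is in $X$ with probability at most $\eps$.
\item\label{t:atom} For every atom $A$ there is a set $D$ of at most six non-terminal vertices with the following property. Suppose that $S$ is a connected set in $G-X$ that meets $A$, and that some connected subset of $S$ with at most $s_0$ vertices contains three terminals. Then $S$ meets $N[D]$.
\item\label{t:bip} If $G$ is triangle-free, then $H$ has no edges.
\end{enumerate}
\end{lemma}

Throughout the section $G$ satisfies the hypothesis of the lemma. The value of $\ell_0$ is fixed in Section~\ref{ss:assemble}.

\subsection{Rungs, fans, and nets}

A \emph{net} is an induced subgraph of $G$ formed by a triangle and three disjoint paths from its vertices to three terminals, with no further edges. No proper connected induced subgraph of a net contains its three terminals.

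Let $Y$ be a connected set with at most $\ell_0$ vertices and at least three terminals. By Theorem~\ref{thm:3tree}, $G[Y]$ has an extended strip decomposition in which its terminals are peripheral. We call this a \emph{local decomposition}, and we call the nodes $w_z$ its \emph{sinks}.

Fix a local decomposition. A \emph{rung} of an edge $e=uw$ is an induced path in $\eta(e)$ whose first vertex is its only vertex in $\eta(e,u)$ and whose last vertex is its only vertex in $\eta(e,w)$. It may be a single vertex. The \emph{rung graph} $R$ is the multigraph on the nodes with one edge $uw$ for every rung of $uw$. The length of this edge is the number of vertices of the rung. A sink has at most one neighbor in $R$.

The \emph{lift} of a tree in $R$ is the union of its rungs. These rungs lie in different strips. Two of them are joined by an edge precisely when they share a node, and this edge joins their ends at that node. So a path of $R$ lifts to an induced path.

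A \emph{fan} at a node $u$ consists of three nontrivial paths of $R$ from $u$ to sinks, disjoint apart from $u$. A fan lifts to a net, whose number of vertices is the total length of the fan.

\begin{lemma}\label{lem:rungs}
If $P$ is an induced path in $G[Y]$ from $\Pi(u)$ to $\Pi(w)$, where $u\neq w$, then $R$ has a $u$--$w$ path whose edges are subpaths of $P$. Consequently, every connected subset of $Y$ with three terminals contains the lift of a fan, and every net in $G[Y]$ is the lift of a fan.
\end{lemma}
\begin{proof}
Let $U$ be the set of nodes reachable from $u$ by rungs that are subpaths of $P$, and suppose $w\notin U$. Call a vertex \emph{red} if it lies in $\Pi(a)$ for some $a\in U$, and \emph{blue} if it lies in $\Pi(a)$ for some $a\notin U$. No vertex of $P$ has both colors, as it would be a one-vertex rung leaving $U$. So $P$ has a subpath from a red vertex $x$ to a blue vertex $y$ with uncolored interior. Let $x\in\eta(e)$.

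If the successor of $x$ lies in $\eta(e)$, then so does the whole subpath, and it is a rung leaving $U$. Otherwise, either the successor lies in another strip and equals $y$, or the interior of the subpath lies in one set $\eta(a)$ or $\eta(T)$. In each case $x$ and $y$ belong to a common set $\Pi(a)$; for $\eta(T)$ this holds because any two sides of $T$ share a node. Then $x$ or $y$ has both colors, a contradiction.

Now take a connected set with three terminals. Applying the first part to induced paths between them, we see that the rungs inside the set connect the three sinks. Each sink has one neighbor, so a minimal tree connecting them is a fan. The last assertion follows from the minimality of nets.
\end{proof}

If a net is the lift of a fan at $u$, we call $u$ its \emph{center}. Its three triangle vertices lie in $\Pi(u)$, in three different strips. Any two of them therefore determine $u$, and the triangle dominates $\Pi(u)$.

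\begin{lemma}\label{lem:center}
If two nets have the same center in one local decomposition, then they have the same center in every local decomposition that contains both.
\end{lemma}
\begin{proof}
Let $u$ be the common center and let $R'$ be the union of the two fans. Consider the sets of edges at $u$ that extend in $R'$ to paths to sinks, disjoint apart from $u$. They are the independent sets of a matroid, namely a gammoid~\cite{Perfect}. Hence there is a sequence of fans in $R'$, from the first given fan to the second, in which consecutive fans share at least two edges at $u$.

Their lifts are nets inside the union of the two given nets, and consecutive triangles share at least two vertices. So consecutive nets have the same center in any local decomposition containing this union.
\end{proof}

\subsection{Moving a fan}

Fix a number $s$ and call a node \emph{anchored} if it has a fan of length at most $s$. In the next lemma it is essential that the coefficient of $s$ in the conclusion is $1$.

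\begin{lemma}\label{lem:flow}
Let $P_1$ be a path of $R$ from a node $u$ to an anchored node $w_1\neq u$. Suppose that either
\begin{enumerate}[(a)]
\item $u$ is anchored, or
\item there are also paths $P_2,P_3$ from $u$ to anchored nodes $w_2,w_3\neq u$, and $P_1,P_2,P_3$ are disjoint apart from $u$.
\end{enumerate}
Let $\lambda$ be the total length of the given paths. Then $u$ has a fan of length at most $s+\lambda$ that contains the first edge of $P_1$.
\end{lemma}
\begin{proof}
We build a flow network. Split every node $v\neq u$ into an arc $v^-v^+$ of capacity one and length zero. An edge $ab$ with $a,b\neq u$ gives arcs $a^+b^-$ and $b^+a^-$, and an edge $ub$ gives an arc $ub^-$. These arcs are uncapacitated and inherit their lengths. Add a vertex $u'$ whose only arc is a copy of the arc for the first edge of $P_1$. Join $v^+$ to a target by an arc of length zero, for every sink $v$.

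An integral flow sending two units from $u$ and one from $u'$ contains a fan with the prescribed edge. So we must show that such a flow exists with cost at most $s+\lambda$.

Give the arcs $v^-v^+$ arbitrary lengths $\pi(v)\geq0$, and let $y$ denote the resulting distance to the target. We may discard vertices that cannot reach the target; none of the paths used below contains one. By linear programming duality and integrality of flows, it suffices to prove that
\begin{equation}\label{eq:dual}
y(u')+2y(u)\leq s+\lambda+\sum_v\pi(v).
\end{equation}

Let $\tau=\max\{y(w_1^+),y(u)\}$ in case (a), and $\tau=\max_i y(w_i^+)$ in case (b). Split $y$ into
\[
y_{\rm lo}=\min\{y,\tau\}\qquad\text{and}\qquad y_{\rm hi}=\max\{y-\tau,0\}.
\]
Along an arc coming from an edge of $R$, each of these functions drops by at most the length of the arc. Along $v^-v^+$ they drop by nonnegative amounts $\pi_{\rm lo}(v)$ and $\pi_{\rm hi}(v)$, whose sum is $\pi(v)$.

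The function $y_{\rm hi}$ vanishes at every $w_i^+$, and in case (a) also at $u$. Follow $P_1$ from $u'$ and, in case (b), follow $P_2$ and $P_3$ from $u$. Disjointness gives
\[
y_{\rm hi}(u')+2y_{\rm hi}(u)\leq\lambda+\sum_v\pi_{\rm hi}(v).
\]

Next take a fan of length at most $s$ at a node attaining $\tau$. If this node is not $u$, at most one path of the fan passes through $u$; replace that path by its part from $u$ onwards. Two of the three paths start where $y_{\rm lo}=\tau$, and the third starts where $y_{\rm lo}\geq y_{\rm lo}(u)$. Hence
\[
y_{\rm lo}(u')+2y_{\rm lo}(u)\leq2\tau+y_{\rm lo}(u)\leq s+\sum_v\pi_{\rm lo}(v).
\]
The sum of the last two displays is~\eqref{eq:dual}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{ss:assemble}

Let $\rho$ be an integer radius bound in Lemma~\ref{lem:ldd} for $n$ and $\eps/2$. Put
\[
\Lambda=4\rho+6,\qquad a=\lceil4/\eps\rceil,\qquad L=s_0+a\Lambda,\qquad \ell_0=5L.
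\]

\paragraph{Junctions.}
Call two nets with at most $L$ vertices each \emph{equivalent} if they have the same center in some local decomposition. Equivalent nets have a connected union. Applying Lemma~\ref{lem:center} to a local decomposition of the union of three nets shows that the relation is transitive. Its classes are called \emph{junctions}. In a local decomposition, we identify each junction represented there with the center of its nets. By Lemma~\ref{lem:center} this is well defined, and by definition it is injective.

For a vertex $p$ and $t\leq L$, let $J_t(p)$ be the set of junctions containing a net with at most $t$ vertices whose triangle contains $p$. These sets increase with $t$. They have at most two elements: in a local decomposition of the union of three such nets, all three centers are ends of the strip containing $p$.

\paragraph{The deleted set.}
Choose $s$ uniformly from $s_0,s_0+\Lambda,\ldots,s_0+(a-1)\Lambda$, and write $J=J_s$. Let
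\[
X_1=\{p: J_s(p)\neq J_{s+\Lambda}(p)\}.
\]
Each vertex is in $X_1$ for at most two choices of $s$. A \emph{port} is a vertex $p\notin X_1$ with $J(p)\neq\emptyset$.

Apply Lemma~\ref{lem:ldd} with $\eps/2$ to the graph obtained by removing $X_1$ and all ports. Let $X_2$ be the set it deletes, and call the remaining components \emph{clusters}. Then $X=X_1\cup X_2$ satisfies~\ref{t:light}. The choice of $X_1$ gives:
\begin{quote}
$(*)$ If $x\notin X$ lies in the triangle of a net with at most $s+\Lambda$ vertices, then $x$ is a port and the junction of this net belongs to $J(x)$.
\end{quote}

\paragraph{Passages.}
A \emph{passage} is one of the following:
\begin{itemize}
\item a single port $p$ with $|J(p)|=2$; or
\item an induced path of $G-X$ with at most $2\rho+3$ vertices and no internal port, whose ends are ports $p,q$ with $J(p)\cap J(q)=\emptyset$.
\end{itemize}
Two ports with disjoint sets $J(\cdot)$ are joined by a passage whenever they are adjacent or have neighbors in a common cluster.

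For each end $p$ of a passage and each junction in $J(p)$, choose a net of that junction with at most $s$ vertices and with $p$ in its triangle. These at most four nets are the \emph{witnesses} of the passage.

\begin{claim}\label{cl:one}
Consider a local decomposition containing a passage $P$ and its witnesses. Then $P$ is the lift of a path of $R$ between two anchored nodes $u,w$, with no anchored internal node. If $P$ is a single vertex $p$, then $J(p)=\{u,w\}$. Otherwise its ends $p,q$ satisfy $J(p)=\{u\}$ and $J(q)=\{w\}$.
\end{claim}
\begin{proof}
If $P$ is a single port with $J(p)=\{u,w\}$, then $p\in\Pi(u)\cap\Pi(w)$ is a rung.

Otherwise choose $u\in J(p)$ and $w\in J(q)$. Both are anchored. Lemma~\ref{lem:rungs} gives a $u$--$w$ path $Q$ of $R$ whose lift is contained in $P$. Let $v$ be an anchored node of $Q$, and let $x$ be the end at $v$ of a rung of $Q$. Apply Lemma~\ref{lem:flow}(a) to the part of $Q$ that leaves $v$ by this rung and ends in $u$ or $w$. It gives a net with center $v$, at most $s+\Lambda$ vertices, and $x$ in its triangle. By $(*)$, $x$ is a port and $v\in J(x)$.

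The only ports on $P$ are $p$ and $q$, and they have no junction in common. So the lift of $Q$ starts in $p$ and ends in $q$, and thus equals $P$. An anchored internal node would belong to $J(x)$ for two different ports $x$ of $P$, which is impossible.

Finally, suppose $J(p)$ has another element $u'$. Then $p\in\Pi(u)\cap\Pi(u')$, so the first rung of $Q$ is $p$ alone and leads to $u'$. As $u'\neq w$, it is an anchored internal node. The same argument applies to $q$.
\cqed\end{proof}

Every passage thus joins two well-defined junctions and has two witnesses.

\begin{claim}\label{cl:two}
Let $P$ be a passage from $u$ to $w$, and let $P'$ be a passage from $u$ to $w'\neq w$. Then their first vertices are distinct and adjacent.
\end{claim}
\begin{proof}
The two passages and their witnesses form a connected set with at most $4s+\Lambda\leq\ell_0$ vertices. Take a local decomposition of this set, and let $Q,Q'$ be the paths from Claim~\ref{cl:one}. Since $w$ and $w'$ are anchored, $w$ is not on $Q'$ and $w'$ is not on $Q$.

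Suppose that the first vertices are equal or nonadjacent. Both are in $\Pi(u)$, so they lie in the same strip, and $Q,Q'$ have the same second node. Each of $u,w,w'$ then has just one neighbor in $Q\cup Q'$. Hence a minimal tree connecting them in $Q\cup Q'$ consists of three paths from a node $c\notin\{u,w,w'\}$. Its length is at most $|P|+|P'|\leq\Lambda$.

By Lemma~\ref{lem:flow}(b), some vertex $x$ of $P\cup P'$ lies in the triangle of a net with center $c$ and at most $s+\Lambda$ vertices. By $(*)$ we have $c\in J(x)$. But $J(x)\subseteq\{u,w,w'\}$ for all vertices of the two passages, a contradiction.
\cqed\end{proof}

\paragraph{The decomposition.}
The nodes of $H$ are the at most $2n$ junctions that occur in $J(p)$ for ports $p$, together with some isolated nodes added below. Two junctions are adjacent in $H$ if a passage joins them.

Put the ends of all passages between $u$ and $w$ into $\eta(uw)$. Let $\eta(uw,u)$ consist of those ends $p$ with $u\in J(p)$. By Claims~\ref{cl:one} and~\ref{cl:two}, no port is put into two strips, and all edges between $\eta(uw,u)$ and $\eta(uw',u)$ are present for $w\neq w'$. A port $p$ that is not an end of a passage has $J(p)=\{u\}$ for some $u$; put it into $\eta(u)$.

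Every edge between two ports $p,q$ is now of an allowed type. If $J(p)\cap J(q)=\emptyset$, then the edge is a passage and lies in one strip. If $u\in J(p)\cap J(q)$, then both ends lie in $\eta(u)\cup\Pi(u)$.

It remains to place each cluster $C$. All its neighbors in $G-X$ are ports. There are four cases.
\begin{itemize}
\item $C$ has no neighbors. Put it into $\eta(v)$ for a new isolated node $v$.
\item Some junction $u$ lies in $J(p)$ for all neighbors $p$ of $C$. Put $C$ into $\eta(u)$.
\item Two neighbors $p,q$ have $J(p)\cap J(q)=\emptyset$. A passage joins them, so $J(p)=\{u\}$ and $J(q)=\{w\}$ for some $u,w$. Let $p'$ be any neighbor of $C$. If $w\notin J(p')$, then a passage joins $p'$ to $q$, and it leads from $u$ to $w$ by Claim~\ref{cl:two}. The case $u\notin J(p')$ is symmetric, and otherwise $J(p')=\{u,w\}$. So all neighbors lie in $\eta(uw)$, and we put $C$ there.
\item The sets $J(p)$ of the neighbors intersect pairwise but have no common element. Since they have size at most two, they are the three sides of a triangle $T$ of $H$. Put $C$ into $\eta(T)$.
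\end{itemize}
In each case the edges leaving $C$ are allowed, so $(H,\eta)$ is an extended strip decomposition of $G-X$. A triangle-free graph has no ports, which gives~\ref{t:bip}. The construction takes time $n^{\Oh(\ell_0)}$: we list all nets with at most $L$ vertices and test equivalence with Theorem~\ref{thm:3tree}.

\paragraph{The atoms.}
For each junction $u$, let $D_u$ be the triangle of one of its nets. It dominates every port $p$ with $u\in J(p)$, as one sees in a local decomposition of this net together with a net of $u$ whose triangle contains $p$.

Let $S$ be as in~\ref{t:atom}. By Lemma~\ref{lem:rungs} it contains a net with at most $s_0$ vertices, and hence a port. Suppose that $A\subseteq A_{uw}$. Either $S\subseteq A_{uw}$, or $S$ contains a neighbor of $A_{uw}$. In both cases $S$ contains a port $p$ such that $J(p)$ meets $\{u,w\}$, so $D=D_u\cup D_w$ works.

Otherwise $A=\eta(u)$ for an isolated node $u$, and $S\subseteq A$. If $u$ is a junction, take $D=D_u$. If not, then $A$ contains no port, so no such $S$ exists. This completes the proof of Lemma~\ref{lem:main}.\qed

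\section{Short subdivisions or a decomposition}\label{sec:structure}

A \emph{split} of an $n$-vertex graph $G$ is a triple $(K,X,(H,\eta))$, where $(H,\eta)$ is an extended strip decomposition of $G-N[K]-X$ with $\Oh(n)$ nodes, all of whose atoms have at most $0.9n$ vertices.

\begin{theorem}\label{thm:structure}
For every $n\geq2$ and $\eps\in(0,1/2]$ there is $\ell=\Oh(\eps^{-2}\log^3n)$, and for every $k\geq1$ there is $q=(k\ell)^{\Oh(1)}$, such that the following holds. Let $G$ be an $n$-vertex graph that is not $(k,\ell)$-universal. Then in time $n^{\Oh(q)}$ one can compute a family of splits of $G$ with $|K|\leq q$ that supports a distribution in which each vertex is in $X$ with probability at most $\eps$. If $G$ is triangle-free, then all the graphs $H$ are edgeless.
\end{theorem}

Note that $\ell$ does not depend on $k$. All hidden constants are absolute.

\begin{proof}
Let $r\geq\eps^{-1}\log n$ be an integer radius bound in Lemma~\ref{lem:ldd}, with $r=\Oh(\eps^{-1}\log n)$, and put $h=4(r+1)$. Let $\ell_0$ be given by Lemma~\ref{lem:main} for $2n$ vertices, $s_0=3h+3$, and deletion probability $\eps'=1/(28h)$. Set
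\[
\ell=\ell_0+8h,\qquad \kappa=\lceil\log n\rceil+6,\qquad m=100\kappa(k\ell_0+6),\qquad \theta=\frac1{10^4m^4h},
\]
and let $q=\lceil3h\theta^{-1}\ln n\rceil$.

Call a rooted tree in $G$, not necessarily induced, \emph{large} if it has more than $0.9n$ vertices and depth at most $r$. If $G-N[K]$ has no large tree for some $K$ with $|K|\leq q$, apply Lemma~\ref{lem:ldd} to this graph and make each remaining component an atom of its own. This gives the required distribution. So assume that $G-N[K]$ has a large tree whenever $|K|\leq q$.

\begin{claim}\label{cl:paths}
There is a set $U$ of at least $0.8n$ vertices and, for all $u,v\in U$, a random connected set $P(u,v)$ with at most $h$ vertices that contains $u$ and $v$, with the following property. If $u,v$ are independent and uniform in $U$, then for every vertex $y$ the set $P(u,v)$ meets $N[y]$ with probability at most $\theta$.
\end{claim}
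\begin{proof}
For a large tree $T$ and a vertex $y$, let $c(T,y)$ be the number of vertices of $T$ whose path to the root meets $N[y]$, divided by $n$. Let $\nu$ be a distribution on vertices. With positive probability, a set $K$ of $q$ independent samples from $\nu$ dominates all vertices $x$ with $\nu(N[x])\geq\theta/(3h)$. A large tree $T$ in $G-N[K]$ then satisfies
\[
\mathbb{E}_{y\sim\nu}\,c(T,y)\leq(r+1)\frac{\theta}{3h}=\frac{\theta}{12}.
\]
By the minimax theorem, there is a random large tree $T$ with $\mathbb{E}\,c(T,y)\leq\theta/12$ for every $y$.

Let $U$ consist of the vertices that belong to $T$ with probability at least $1/2$. By averaging, $|U|\geq0.8n$. Given $u,v\in U$, draw $T$ conditioned on containing $u$ and, independently, $T'$ conditioned on containing $v$. Choose $x$ uniformly among the at least $0.8n$ vertices of $T\cap T'$. Let $P(u,v)$ be the union of the paths from $u$ and $x$ to the root of $T$, and from $v$ and $x$ to the root of $T'$.

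For uniform $u,v$, each of the four pairs $(T,u)$, $(T,x)$, $(T',v)$, $(T',x)$ takes a given value $(T_0,x_0)$ with probability at most $2.5/n$ times the original probability of $T_0$. So $P(u,v)$ meets $N[y]$ with probability at most $10\theta/12$.
\cqed\end{proof}

\emph{A routing frame.}
Divide the indices $1,\ldots,3m$ into $m$ groups of three. Choose independent uniform points of $U$: a point $v_i$ for every index $i$, a point $v_{ij}$ for every ordered pair $i\neq j$, and a point $t_g$ for every group $g$. Given these points, draw independently the sets
\[
P(v_i,v_{ij})\quad(i\neq j),\qquad M_{ij}=P(v_{ij},v_{ji})\quad(i<j),\qquad L_i=P(v_i,t_g)\quad(i\in g).
\]
We call this collection of at most $20m^2$ sets the \emph{frame}. Put $B_i=\bigcup_jP(v_i,v_{ij})$ and $M_{ji}=M_{ij}$. Let $\Sigma$ be the union of all sets $B_i$ and $M_{ij}$. For later use, let $Q_g=P(t_g,t)$, where $t$ is a further uniform point of $U$.

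We can fix a frame with the following properties. In (ii) and (iii), probabilities refer to $Q_g$ only.
\begin{enumerate}[(i)]
\item Two sets of the frame with no common defining point are anticomplete.
\item For every vertex $y$, the sum over all groups $g$ of the probability that $Q_g\cup\bigcup_{i\in g}L_i$ meets $N[y]$ is at most $\kappa$.
\item The average over $g$ of the probability that $Q_g$ meets $N[\Sigma]$ is at most $1/100$.
\end{enumerate}
Indeed, two sets as in (i) are independent, so they fail to be anticomplete with probability at most $h\theta$. Thus (i) fails with probability at most $200m^4h\theta=0.02$. The summands in (ii) are independent variables in $[0,1]$ with total mean at most $4m\theta\leq1$. By the Chernoff bound, (ii) fails with probability at most $n2^{-\kappa}\leq1/64$. Finally, $Q_g$ is independent of $\Sigma$, so by Markov's inequality (iii) fails with probability at most $2000m^2h\theta\leq0.2$.

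By (i), $L_i$ is anticomplete to every $M_{jj'}$ and to every $B_j$ with $j\neq i$. The point $t_g$ lies in three different sets $L_i$, so $t_g\notin N[\Sigma]$. On the other hand, $L_i$ meets $B_i$. Hence, for $i\in g$, the set $L_i$ contains a path from a vertex $z_i\in N[B_i]\setminus\Sigma$ to $t_g$ whose other vertices avoid $N[\Sigma]$. The vertices $z_i$ are distinct. Let $S_g$ be the union of these three paths for $i\in g$.

\emph{Collecting claws.}
Let $G_0$ be the subgraph induced by $V(G)\setminus N[\Sigma]$ and all the vertices $z_i$, with a new pendant terminal attached to each $z_i$. A \emph{tripod} is an induced subdivided claw in $G_0$ with at most $\ell_0$ vertices whose leaves are terminals. Take a maximal family of pairwise anticomplete tripods.

\begin{claim}
The family has fewer than $k$ members.
\end{claim}
\begin{proof}
Suppose otherwise, and let $F$ be a subcubic graph with at most $k$ vertices. Assign a different tripod to each vertex of $F$, and a different leg of it to each incident edge. Remove the terminals and the unassigned legs, keeping the centers.

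If an edge of $F$ is assigned legs ending in $z_i$ and $z_j$, join these vertices by a shortest path with interior in $B_i\cup M_{ij}\cup B_j$. The interior has at most $5h$ vertices. By (i), it is anticomplete to the interiors of the other such paths, and to all tripod vertices other than $z_i$ and $z_j$. We obtain an induced subdivision of $F$ with at most $k\ell_0+\frac32k\cdot5h\leq k\ell$ vertices. So $G$ is $(k,\ell)$-universal, a contradiction.
\cqed\end{proof}

\emph{The decomposition.}
Let $K_1$ be the set of non-terminal vertices of the chosen tripods and let $K=\Sigma\cup K_1$. Then $|K_1|\leq k\ell_0$ and $|K|\leq q$. Let $Z$ consist of the vertices $z_i$ outside $N[K_1]$. Form $G_1$ from the subgraph induced by $(V(G)\setminus N[K])\cup Z$ by attaching the terminals at $Z$.

By maximality, $G_1$ contains no tripod, and hence no induced tree with at most $\ell_0$ vertices and three terminals. Apply Lemma~\ref{lem:main} to $G_1$.

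Independently of the resulting set $X$, choose a uniform group $g$ and draw $Q_g$. Let $S$ consist of $S_g\cup Q_g$ and the three terminals of the group. It meets $X$ with probability at most $(4h+3)\eps'\leq1/4$. Call an outcome $(X,(H,\eta))$ \emph{good} if $S$ meets $X$ with conditional probability at most $1/2$. Good outcomes have total probability at least $1/2$.

Suppose that a good outcome has an atom $A$ with more than $0.9n$ vertices of $G$, and let $D$ be given by~\ref{t:atom}. Consider the following events.
\begin{itemize}
\item $Q_g$ meets $N[\Sigma]$. By (iii) this has probability at most $1/100$.
\item $S_g\cup Q_g$ meets $N[K_1\cup D]$. By (ii) this has probability at most $(k\ell_0+6)\kappa/m=1/100$.
\item The point $t\in Q_g$ is not in $A$. This has probability at most $1/8$.
\item $S$ meets $X$. This has probability at most $1/2$.
\end{itemize}
With positive probability none of them occurs. Then $S$ is a connected set in $G_1-X$ that meets $A$ and avoids $N[D]$. Moreover, $S_g$ with its three terminals is a connected subset with at most $s_0$ vertices. This contradicts~\ref{t:atom}.

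So every good outcome restricts to a split of $G$. Conditioned on a good outcome, each vertex is in $X$ with probability at most $2\eps'\leq\eps$.

To compute the family, enumerate all pairs $K,Z$ of sets of size at most $q$. For each pair, run Lemma~\ref{lem:ldd} on $G-N[K]$, and run Lemma~\ref{lem:main} on the corresponding graph $G_1$ if its hypothesis holds. Keep all outcomes that restrict to splits. The assertion about triangle-free graphs follows from~\ref{t:bip}.
\end{proof}

\section{The algorithms}\label{sec:algo}

We first exclude the universal outcome. The subdivisions found above need not be bipartite, but half of their edges can be kept with consistent parities.

\begin{lemma}\label{lem:notuniversal}
If $\Cc$ is bipartite-separable, then there is a constant $c$ such that, for all $\ell\geq2$ and $k\geq\ell^c$, no graph in $\Cc$ is $(k,\ell)$-universal.
\end{lemma}
\begin{proof}
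Let $b\in[1/2,1)$ be a separator exponent for the bipartite members of $\Cc$. Suppose that $G\in\Cc$ is $(k,\ell)$-universal, with $k$ large. Put $d=500$ and $t=\lfloor k/(2d)\rfloor$. There is a $d$-regular graph $E$ on $t$ vertices whose nontrivial eigenvalues have absolute value at most $d/10$~\cite{Friedman}. By the expander mixing lemma, every set $S$ of at most $t/10$ vertices spans at most $d|S|/10$ edges of $E$.

Replace each vertex of $E$ by a path on $d$ vertices, one for each incident edge, and subdivide each original edge once. The resulting subcubic graph has at most $k$ vertices. Take an induced subdivision of it in $G$ with at most $k\ell$ vertices.

For each path representing a vertex of $E$, choose one of its two proper $2$-colorings at random. The coloring extends along the path representing a given edge of $E$ with probability $1/2$. Fix a choice that succeeds for at least $dt/4$ edges, and delete the interiors of the paths of the other edges. This gives a bipartite subcubic graph $G'\in\Cc$.

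By recursive use of separators, as in~\cite{LT}, we can delete $\Oh(k\ell/t^{1-b})=\Oh(\ell t^b)$ vertices from $G'$ so that all components have at most $t/10$ vertices. Call a retained edge of $E$ \emph{spoiled} if its path, or the path of one of its ends, loses a vertex. Each deleted vertex spoils at most $d$ edges. The unspoiled edges lie inside disjoint sets of at most $t/10$ vertices of $E$, so there are at most $dt/10$ of them.

Hence $t/4-t/10=\Oh(\ell t^b)$, and so $k=\Oh(\ell^{1/(1-b)})$.
\end{proof}

For a bipartite-separable class, Theorem~\ref{thm:structure} therefore applies to every member, with $q$ polynomial in $\log n$ and $\eps^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
The recursion will have depth at most $d=\lceil\log_{10/9}n\rceil$. Put $\eps_0=\eps/(2d)$. Let $q$ bound the parameter of Theorem~\ref{thm:structure} for accuracy $\eps_0$ and graphs of the class with at most $n$ vertices. Put $\beta=\eps_0/q$. Graphs with at most one vertex are solved directly.

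On an induced subgraph $G'$, try every independent set $I_0$ with at most $\lceil\beta^{-1}\ln n\rceil$ vertices, and every split in the family computed for $G'-N[I_0]$. Recurse on the atoms, combine the results by Lemma~\ref{lem:matching}, and add $I_0$. Return the heaviest set found. Each call has $n^{\Oh(q\eps_0^{-1}\log n)}$ children, which gives the running time.

Let $I$ be an optimal solution in $G'$, of positive weight. As in~\cite[Lemma~4.1]{CPPT}, sample $I_0$ from $I$ in proportion to the weights. With positive probability, $N[I_0]$ contains every vertex $v$ with $\wei(N[v]\cap I)\geq\beta\wei(I)$. Fix such a set $I_0$.

Every split of $G'-N[I_0]$ in the family has $\wei(I\cap N[K])\leq q\beta\wei(I)=\eps_0\wei(I)$. By averaging, one of them also has $\wei(I\cap X)\leq\eps_0\wei(I)$. The rest of $I$ lies in $I_0$ and in the atoms of one family $\Aa(M)$. So if the recursive calls return $\alpha$-approximations, this call returns an $\alpha(1-2\eps_0)$-approximation. The final ratio is at least $(1-2\eps_0)^d\geq1-\eps$.
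\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Choose $\gamma\in(0,1/4)$ so small that, for $\eps=n^{-\gamma}$ and large $n$, Theorem~\ref{thm:structure} gives $q\leq\sqrt n$ for all graphs of the class with at most $n$ vertices. Graphs of bounded size are solved by brute force.

Given a graph with $n$ vertices, branch on vertices $v$ of degree greater than $n^\gamma$: either discard $v$, or take it and delete $N[v]$. The second option is used at most $n^{1-\gamma}$ times on each branch. This leaves $2^{\Oh(n^{1-\gamma}\log n)}$ graphs of maximum degree at most $n^\gamma$.

For each of them, find a split with $|X|\leq n^{1-\gamma}$. Then $N[K]\cup X$ has $\Oh(n^{1-\gamma})$ vertices. Try every independent subset of it, and remove the neighbors of that subset from the decomposition. Solve all atoms recursively and combine the results by Lemma~\ref{lem:matching}.

The running time satisfies $T(n)\leq2^{\Oh(n^{1-\gamma}\log n)}\,T(0.9n)$. Hence $T(n)=2^{\Oh(n^{1-\gamma}\log n)}$, and any $\delta<\gamma$ works.
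\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dichotomy}]
Use the same recursion, but compute the set of all weights of independent sets. Only the combination step changes. We carry it out with the algebraic method for exact matching; see~\cite{MVV}.

For an atom $A$, let $p_A(y)$ be the sum of $y^a$ over all weights $a$ of independent sets in $A$. It is positive for $y>0$. Applying Lemma~\ref{lem:matching} to $\log p_A(y)$ gives rational functions $g_0$ and $g_e$ such that
\[
\prod_{A\in\Aa(M)}p_A=g_0\prod_{e\in M}g_e
\]
for every matching $M$ of $H'$. A weight $a$ is attainable if and only if $y^a$ occurs in one of these products. Each product is a polynomial of degree less than $W$.

Add $|V(H')|$ universal vertices to $H'$, with $g_e=1$ on all new edges. Every matching of $H'$ then extends to a perfect matching. Form the skew-symmetric matrix with entries $\pm\xi_eg_e$, where the $\xi_e$ are distinct indeterminates. Different perfect matchings give different monomials in the $\xi_e$. So in $g_0$ times the Pfaffian, the coefficient of $y^a$ is a nonzero polynomial exactly when $a$ is attainable.

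Substitute random integers of polynomial bit length for the $\xi_e$, evaluate at $y=1,\ldots,W$, and interpolate. This takes time $(nW)^{\Oh(1)}$. By the Schwartz--Zippel lemma, the error probability can be made small enough for a union bound over the whole recursion.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:universal}
If a hereditary class $\Cc$ is not bipartite-separable, then for every $\gamma>0$ there are infinitely many $k$ such that $\Cc$ contains a bipartite $(k,k^\gamma)$-universal graph.
\end{lemma}
\begin{proof}
Let $c$ be such that $q\leq(k\ell)^c$ in Theorem~\ref{thm:structure}, and let $\beta>0$ be sufficiently small in terms of $c$ and $\gamma$. For arbitrarily large $m$, the class contains a bipartite graph with $m$ edges and no balanced separator of size at most $m^{1-\beta}$. Delete its at most $2m^{1-2\beta}$ vertices of degree greater than $m^{2\beta}$, and then its isolated vertices. The remaining graph $G$ has at most $2m$ vertices.

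Take $\eps=m^{-2\beta}$ and $k=\lfloor m^{1/(4c)}\rfloor$. For large $m$ we have $\ell\leq m^{5\beta}\leq k^\gamma$ and $q\leq\sqrt m$. If $G$ were not $(k,\ell)$-universal, it would have a split with $H$ edgeless and $|X|\leq2\eps m$. Every component of $G-N[K]-X$ would lie in an atom. The original graph would then have a balanced separator of size at most
\[
4m^{1-2\beta}+\sqrt m\,(m^{2\beta}+1)<m^{1-\beta},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dichotomy}]
Suppose that $\Cc$ is not bipartite-separable and that \textsc{EWIS} on $\Cc$ has a randomized algorithm running in time $2^{\Oh(n^{1-\delta})}W^{\Oh(1)}$, where $0<\delta<1$. Put $\gamma=\delta/4$.

\emph{A fixed formula.}
Using sorting networks, a circuit of size $N\log^{\Oh(1)}N$ can evaluate a given $N$-clause $3$-CNF formula on a given assignment. Encode this circuit as a $3$-CNF formula $\Phi_N$ of size $M=N\log^{\Oh(1)}N$. An input formula is satisfiable if and only if $\Phi_N$ has a satisfying assignment in which the literals describing the input are true.

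\emph{Implications and few equations.}
For every variable of $\Phi_N$, introduce two Boolean unknowns, one for each literal. For every clause, introduce one unknown for each of its literals, and require it to imply that literal. Call the unknowns of one variable, or of one clause, a \emph{choice set}. Satisfying $\Phi_N$ amounts to respecting the implications with exactly one true unknown in every choice set. The prescribed literals are enforced by one linear equation.

To enforce the choices we use the familiar device of counting the edges of a clique. Divide the choice sets into $\Oh(M/N^\gamma)$ groups of size at most $\lceil N^\gamma\rceil$. Consider a group with $g$ sets. For every two unknowns from different sets of the group, add a new unknown that implies both. Require that exactly $g$ old unknowns and exactly $\binom g2$ new unknowns of the group are true. These two equations can be satisfied precisely when each of the $g$ sets has one true unknown.

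We now have $\Oh(MN^\gamma)$ unknowns and implications, all depending only on $N$. There are $\Oh(M/N^\gamma)$ equations, each prescribing a sum of unknowns.

\emph{The graph.}
Define a subcubic graph $F_N$ as follows. Each unknown is a path with at least two vertices, including a separate vertex for every implication that involves it. Each implication is a two-edge path between the corresponding vertices.

Take a large $k$ from Lemma~\ref{lem:universal} and put $N=\lfloor k^{1/(1+2\gamma)}\rfloor$. Then $F_N$ has at most $k$ vertices. So $\Cc$ contains a bipartite subdivision $G$ of $F_N$ with $n\leq k^{1+\gamma}=\Oh(N^{1+\delta})$ vertices. Let $A,B$ be its sides.

For $I\subseteq V(G)$, put $y(a)=1$ if $a\in A\cap I$, put $y(b)=1$ if $b\in B\setminus I$, and let $y$ be zero elsewhere. The set $I$ is independent if and only if $y(a)\leq y(b)$ for every edge $ab$ with $a\in A$.

On the path of each implication, choose one edge whose end in $A$ is nearer to the premise. Call all other edges of $G$ \emph{tight}, and add the equation
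\[
\sum_{ab\text{ tight}}|I\cap\{a,b\}|=\text{the number of tight edges}.
\]
For an independent set, this equation says that $y$ is constant along tight edges. Its independent solutions therefore correspond exactly to the assignments that respect the implications. Each unknown is the indicator of a fixed vertex of $A$ on its path, so all equations have nonnegative coefficients in the indicators of $I$.

Write the equations as the digits of one equation in a base polynomial in $n$, large enough to prevent carries. This gives an equivalent instance of \textsc{EWIS} on $G$ with $\log W=N^{1-\gamma}\log^{\Oh(1)}N$. The assumed algorithm solves it in time
\[
2^{\Oh(N^{1-\delta^2})+N^{1-\gamma}\log^{\Oh(1)}N}.
\]
The graph $G$ depends only on $N$, so it can be built into a circuit. After reducing the error probability, so can the random bits. Since this works for infinitely many $N$, it contradicts (H).
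\end{proof}

\end{document}
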